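# A short compactness proof of the global Schauder estimates for the p-Laplace system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp global Campanato estimate of Breit, Cianchi, Diening and Schwarzacher for the $p$-Laplace system. It consists of one compactness lemma and one induction, and treats interior and boundary points together. The only nonlinear regularity result used is that $p$-harmonic maps have locally Hölder continuous gradients.

## 1. The theorem, previous work, and what is new

Let $n\ge2$, $N\ge1$, $1<p<\infty$, and let $A(\xi)=|\xi|^{p-2}\xi$ for $\xi\in\mathbb R^{N\times n}$. On a bounded open set $\Omega\subset\mathbb R^n$, consider the weak solution of
$$\operatorname{div}A(\nabla u)=\operatorname{div}F,\qquad u\in W^{1,p}_0(\Omega;\mathbb R^N).\tag{1}$$

Let $\omega,\sigma:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $\omega(r)>0$ for $r>0$. Write $\langle f\rangle_E$ for the mean of $f$ over $E$, put $\Omega_r(x)=\Omega\cap B_r(x)$, and set
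$$\operatorname{osc}_m(f;E)=\big\langle|f-\langle f\rangle_E|^m\big\rangle_E^{1/m},\qquad [f]_\omega=\sup_{x\in\Omega,\ r>0}\frac{\operatorname{osc}_1(f;\Omega_r(x))}{\omega(r)}.$$
The Campanato space $\mathcal L^\omega(\Omega)$ consists of the integrable $f$ with $[f]_\omega<\infty$.

**The boundary.** We assume $\partial\Omega\in W^1\mathcal L^\sigma\cap C^{0,1}$. That is, near each boundary point $\Omega$ is the region on one side of the graph of a Lipschitz function with gradient in $\mathcal L^\sigma$.

By compactness, there are $R_0,L,K>0$ such that for every $x\in\Omega$, after a rigid motion taking $x$ to $0$,
$$\Omega\cap B_{R_0}=\{y\in B_{R_0}:y_n>\psi(y')\},\qquad|\nabla\psi|\le L,\qquad\operatorname{osc}_1(\nabla\psi;B')\le K\sigma(r)\tag{2}$$
for every ball $B'\subset B'_{R_0}\subset\mathbb R^{n-1}$ of radius $r$. If $B_{R_0}(x)\subset\Omega$, take $\psi\equiv-R_0$.

**The exponent.** A map $h\in W^{1,p}_{\rm loc}$ is *$p$-harmonic* if $\operatorname{div}A(\nabla h)=0$. Let $\alpha_*=\alpha_*(n,N,p)$ be the supremum of those $\alpha\in(0,1]$ for which $A(\nabla h)\in C^{0,\alpha}_{\rm loc}$ for every $p$-harmonic $h$.

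By Uhlenbeck [Uh] for $p\ge2$ and Acerbi–Fusco [AF] for $p<2$, all such maps are locally $C^{1,\kappa}$ for some $\kappa(n,N,p)>0$. Since $A$ is locally Hölder continuous, $\alpha_*>0$.

**Theorem.** *Let $0<\beta<\alpha_*$, and suppose that*
$$\omega(r)\le c_\omega\theta^{-\beta}\omega(\theta r)\qquad(r>0,\ 0<\theta<1).\tag{3}$$
*There is $\delta=\delta(n,N,p,\beta,c_\omega,L,K)>0$ with the following property. Suppose that, for some $R\in(0,1]$,*
$$\sup_{0<r<R}\ \frac{\sigma(r)}{\omega(r)}\int_r^R\frac{\omega(t)}t\,dt\le\delta.\tag{4}$$
*Then for every $F\in\mathcal L^\omega(\Omega)$ the solution of (1) satisfies*
$$[A(\nabla u)]_\omega\le C\,[F]_\omega,\qquad C=C(N,p,\beta,\omega,\Omega,R).$$

With $R=1$ this is the main theorem of Breit, Cianchi, Diening and Schwarzacher [BCDS, Theorem 2.1]. They assume (3) with a suitable exponent $\beta_0(n,N,p)$, inherited from [BCDKS, Theorem 1.3]. The exponents allowed there lie below a threshold, and $A(\nabla h)$ is Hölder continuous with every exponent below that same threshold [BCDKS, §2.1]. So the condition $\beta<\alpha_*$ covers their whole range.

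Our $\delta$ does not depend on $R$. Hence, if $\int_0^1\omega(t)\,dt/t<\infty$, we may take $\sigma=\omega$ and $R$ small. Together with Spanne's embedding of $\mathcal L^\omega$ into continuous functions [Sp], this also gives [BCDS, Theorem 2.6], which has a separate proof there.

**Previous work.** Interior BMO estimates are due to DiBenedetto–Manfredi [DM] for $p\ge2$. Diening–Kaplický–Schwarzacher [DKS] proved interior Campanato estimates for all $p$, and [BCDKS] gave pointwise versions. Later global results concern linear equations [DYY], or scalar equations in $C^{1,\alpha}$ domains [An], and do not contain the theorem.

The only previous proof I know is that of [BCDS]. It starts from the inhomogeneous interior decay estimate of [BCDKS], which rests on reverse Hölder inequalities and several comparison arguments. It then adds:

- a reflection of the inhomogeneous system;
- a boundary Gehring lemma;
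- a decay estimate in coordinates that change with the scale;
- a sharp maximal function estimate joining boundary and interior balls.

**What is new.** The contribution is the proof. It uses no interior estimate for the inhomogeneous system, no quantitative decay estimate for $p$-harmonic maps, and no reverse Hölder inequality or higher integrability of $\nabla u$. It does not distinguish $p<2$ from $p\ge2$.

Two choices make this possible. First, we iterate an energy inequality whose parameter is measured in the units of $A(\nabla u)$, so we never have to recover energy from an oscillation. Second, the ratio of consecutive radii may depend on the solution, so qualitative regularity of a single blow-up limit suffices. As usual with compactness, the constants are not explicit.

**Borrowed ideas.** Excess decay by blow-up is classical (see [Ev]), as are compactness proofs of Schauder estimates [Ca, Si]. A nonlinear limiting system also appears in recent interior work of Ok [Ok]. The shifted powers below come from [DE], and their use for $A(\nabla u)$ from [DKS]. Reflection, and the telescoping sum that leads to (4), are used in [BCDS].

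## 2. Standard tools

Put $p'=p/(p-1)$, $q=\max\{p,p'\}$ and $s=\min\{p,p'\}$. Thus $q$ and $s$ are conjugate exponents. Define
$$V(\xi)=|\xi|^{(p-2)/2}\xi,\qquad G_Q(t)=(|A(Q)|+t)^{p'-2}t^2.$$
For $m>1$ and $b\ge0$, the function $t\mapsto(b+t)^{m-2}t$ is increasing. In particular, $G_Q(t)/t$ is increasing.

Besides the Poincaré, Rellich and trace theorems on balls and half-balls, we use three facts.

**(T1) Algebraic inequalities** ([DE]; see also [BCDKS, §2.1]). For all matrices $P,Q$, with constants depending only on $n,N,p$,
$$|A(P)-A(Q)|\approx(|Q|+|P-Q|)^{p-2}|P-Q|,$$
$$\begin{aligned}(A(P)-A(Q))\cdot(P-Q)&\approx|V(P)-V(Q)|^2\\&\approx(|Q|+|P-Q|)^{p-2}|P-Q|^2\approx G_Q(|A(P)-A(Q)|).\end{aligned}$$

**(T2) The John–Nirenberg inequality** [JN]. For a cube $D$, we have $\operatorname{osc}_q(f;D)\le C\sup_{D'}\operatorname{osc}_1(f;D')$, where $D'$ runs over the subcubes of $D$. The same holds with balls in place of cubes.

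**(T3) Constant coefficients** [GM, Chapter 4]. Let $w\in W^{1,2}$ solve a homogeneous, strongly elliptic system with constant coefficients in a ball. Then $w$ is smooth in that ball. In a half-ball, $w$ is smooth up to the flat part of the boundary if its trace there is affine.

## 3. The improvement lemma

**Definition.** Let $Q\in\mathbb R^{N\times n}$ and $\lambda>0$. The pair $(Q,\lambda)$ *fits $u$ on $E$* if
$$\big\langle|V(\nabla u)-V(Q)|^2\big\rangle_E\le G_Q(\lambda).$$

A pair that fits still fits when $\lambda$ is increased. Also $t\le\lambda+\lambda G_Q(t)/G_Q(\lambda)$ for all $t\ge0$. So, by (T1), a pair that fits satisfies
$$\big\langle|A(\nabla u)-A(Q)|\big\rangle_E\le C\lambda.\tag{5}$$

For an $L$-Lipschitz function $\psi:B'_r\to\mathbb R$ with $\psi(0)\le0$, put
$$U_t=\{x\in B_t:x_n>\psi(x')\}\qquad(0<t\le r).$$
This set may be the whole ball. It always contains $B_t\cap\{x_n>L|x'|\}$, so
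$$|U_t|\ge c(n,L)\,t^n.\tag{6}$$

**Lemma.** *Given $0<\beta<\alpha_*$ and $\gamma,L>0$, there is $\varepsilon=\varepsilon(n,N,p,\beta,\gamma,L)\in(0,\frac12)$ with the following property.*

*Let $\psi$ be as above and $F\in L^q(U_r)$. Let $u\in W^{1,p}(B_r)$ vanish outside $U_r$ and solve $\operatorname{div}A(\nabla u)=\operatorname{div}F$ in $U_r$. Suppose that $(Q,\lambda)$ fits $u$ on $U_r$, and that*
$$\operatorname{osc}_q(F;U_r)+(|A(Q)|+\lambda)\operatorname{osc}_q(\nabla\psi;B'_r)\le\varepsilon\lambda.\tag{7}$$
*Then there are $\theta\in[\varepsilon,\frac12]$ and a matrix $Q'$ such that*
$$(Q',\gamma\theta^\beta\lambda)\ \text{ fits } u \text{ on } U_{\theta r},\qquad|A(Q')-A(Q)|\le\lambda/\varepsilon.$$

We first deduce the theorem, and prove the lemma in Section 5.

## 4. Proof of the theorem

If $[F]_\omega=0$, then $F$ is constant and $u=0$. Otherwise we may assume $[F]_\omega=1$, by homogeneity. Fix $x\in\Omega$ and use the coordinates (2), so that $\Omega_r(x)=U_r$ for $r\le R_0$. All constants below are independent of $x$.

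**The data.** Fix $r_0\le R/2$, small in terms of $n,L,R_0$. For $r\le r_0$,
$$\operatorname{osc}_q(\nabla\psi;B'_r)\le C_1K\sigma(r),\qquad\operatorname{osc}_q(F;U_r)\le C_2\,\omega(r),\tag{8}$$
with $C_1=C_1(n,p)$. The first bound is (T2).

For the second, use the volume-preserving bi-Lipschitz map $T(y)=(y',y_n+\psi(y'))$. The set $T^{-1}(U_r)$ lies in a cube $D\subset\{y_n>0\}$ of side $Cr$. The image of a subcube $D'$ of side $t$ has measure $t^n$ and lies in some $\Omega_{Ct}(z)$. Hence $\operatorname{osc}_1(F\circ T;D')\le C\omega(Ct)\le C\omega(r)$. Now apply (T2) on $D$ and use (6).

Cover $\Omega$ by finitely many sets $\Omega_{r_0}(x)$. Then (8) and $\operatorname{osc}_1(F;\Omega)\le C$ give $\|F-\langle F\rangle_\Omega\|_{L^q(\Omega)}\le C$. Testing (1) with $u$ yields
$$\int_\Omega|\nabla u|^p\le\int_\Omega|F-\langle F\rangle_\Omega|^{p'}\le C.\tag{9}$$

**The induction.** Take $\varepsilon$ from the lemma with $\gamma=1/c_\omega$, and set
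$$\delta=\frac{\varepsilon^2}{4C_1K}.$$
Since $G_0(t)=t^{p'}$, by (6) and (9) we can fix a constant $\Lambda\ge2C_2/\varepsilon$ such that $(0,\Lambda\omega(r_0))$ fits $u$ on $U_{r_0}$.

Starting from $Q_0=0$, we construct radii $r_j$ and matrices $Q_j$ such that, with $\lambda_j=\Lambda\omega(r_j)$,
$$(Q_j,\lambda_j)\text{ fits }u\text{ on }U_{r_j},\qquad\varepsilon r_j\le r_{j+1}\le\frac{r_j}2,\qquad|A(Q_{j+1})-A(Q_j)|\le\frac{\lambda_j}\varepsilon.$$

Suppose $r_i$ and $Q_i$ have been found for $i\le j$. The intervals $(r_i,2r_i)$ are disjoint subsets of $(r_j,R)$, and $\omega$ is non-decreasing. Therefore
$$|A(Q_j)|+\lambda_j\le\frac\Lambda\varepsilon\sum_{i\le j}\omega(r_i)\le\frac{2\Lambda}\varepsilon\int_{r_j}^R\frac{\omega(t)}t\,dt.$$
By (8) and (4), the left side of (7) at radius $r_j$ is at most
$$C_2\,\omega(r_j)+\frac{2C_1K\delta}\varepsilon\,\lambda_j\le\varepsilon\lambda_j.$$
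The lemma provides $r_{j+1}=\theta r_j$ and $Q_{j+1}=Q'$. By (3), $\gamma\theta^\beta\lambda_j\le\lambda_{j+1}$. This completes the induction.

**Conclusion.** If $r_{j+1}<r\le r_j$, then $r\ge\varepsilon r_j$. So (5), (6) and (3) give
$$\operatorname{osc}_1(A(\nabla u);U_r)\le2\big\langle|A(\nabla u)-A(Q_j)|\big\rangle_{U_r}\le C\lambda_j\le C\omega(r).$$
If $r>r_0$, the bound $\operatorname{osc}_1(A(\nabla u);\Omega_r(x))\le C\omega(r)$ follows from (9), because $|\Omega_r(x)|\ge cr_0^n$ and $\omega(r)\ge\omega(r_0)$. ∎

## 5. Proof of the lemma

Suppose the lemma fails for each $\varepsilon=1/k$, with data $\psi_k,u_k,F_k,Q_k,\lambda_k$ and sets $U^k_t$. The statement is invariant under dilations and under
$$(u,F,Q,\lambda)\mapsto(tu,\ t^{p-1}F,\ tQ,\ t^{p-1}\lambda).$$
We may therefore assume $r=1$ and $|A(Q_k)|+\lambda_k=1$. The hypotheses become
$$\big\langle|V(\nabla u_k)-V(Q_k)|^2\big\rangle_{U^k_1}\le\lambda_k^2,\qquad\operatorname{osc}_q(F_k;U^k_1)+\operatorname{osc}_q(\nabla\psi_k;B'_1)\le\frac{\lambda_k}k.\tag{10}$$

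We pass to subsequences freely. Constants may depend on the sequence, but not on $k$. Let $Q_k\to Q$ and $\lambda_k\to\lambda\in[0,1]$. Then, locally uniformly in $\xi$,
$$a_k(\xi):=\frac{A(Q_k+\lambda_k\xi)-A(Q_k)}{\lambda_k}\ \longrightarrow\ a(\xi):=\begin{cases}\big(A(Q+\lambda\xi)-A(Q)\big)/\lambda,&\lambda>0,\\ \xi+(p-2)(Q\cdot\xi)\,Q,&\lambda=0.\end{cases}$$
Here we used that $|Q|=1$ when $\lambda=0$.

Put $g_k(t)=(|Q_k|+\lambda_kt)^{p-2}t$ and $\Phi_k(t)=t\,g_k(t)$. By (T1), $|a_k(\xi)|\approx g_k(|\xi|)$.

For $t\ge1$ we have $c\le|Q_k|+\lambda_kt\le2t$, and hence $ct^{s-1}\le g_k(t)\le Ct^{q-1}$. Since $(s-1)(q-1)=1$, this gives
$$t^s+g_k(t)^s\le C(1+\Phi_k(t)),\qquad\Phi_k(t)\le C(1+t^q)\qquad(t\ge0).\tag{11}$$
Since $g_k$ is increasing and $g_k(2t)\le Cg_k(t)$, we also have
$$\Phi_k(t+t')\le C\big(\Phi_k(t)+\Phi_k(t')\big),\qquad g_k(t)\,t'\le\Phi_k(t)+\Phi_k(t').\tag{12}$$

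### Step 1. A weak limit on a fixed domain

We may assume that one of the following holds.

- *Interior case:* $\sup_k\psi_k(0)<0$. Put $W=B_\rho$ and $T_k(y)=y$.
- *Boundary case:* $\psi_k(0)\to0$. Put $W=B_\rho^+=B_\rho\cap\{y_n>0\}$ and $T_k(y)=(y',y_n+\psi_k(y'))$. Let $\Gamma$ be the flat part of $\partial W$.

For a small fixed $\rho$ and all large $k$, the volume-preserving map $T_k$ sends $W$ into $U^k_1$.

Let $M_k=\langle\nabla T_k\rangle_W$ and $J_k=(\nabla T_k)^{-1}$. By (10), $\|\nabla T_k-M_k\|_{L^q(W)}=o(\lambda_k)$. We may assume that $M_k\to M$, a triangular matrix with unit diagonal, and that $J_k\to J:=M^{-1}$ boundedly and almost everywhere.

On $W$ define
$$X_k=\frac{(\nabla u_k)\circ T_k-Q_k}{\lambda_k},\qquad w_k(y)=\frac{u_k(T_ky)-Q_kM_ky-c_k}{\lambda_k},$$
where the constant $c_k$ makes $\langle w_k\rangle_W=0$. Then
$$\nabla w_k\,J_k-X_k=\lambda_k^{-1}Q_k(\nabla T_k-M_k)J_k\to0\quad\text{in }L^q(W).\tag{13}$$
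By (T1) and (10)–(13),
$$\int_W\Phi_k(|X_k|)+\Phi_k(|\nabla w_k|)\le C.\tag{14}$$
By (11), the sequences $X_k$, $\nabla w_k$ and $a_k(X_k)$ are bounded in $L^s$. So we may assume
$$w_k\rightharpoonup w\ \text{ in }W^{1,s},\qquad w_k\to w\ \text{ in }L^1,\qquad X_k\rightharpoonup X:=\nabla w\,J\ \text{ in }L^s.$$

In the boundary case, $u_k\circ T_k$ vanishes on $\Gamma$, so the trace of $w_k$ on $\Gamma$ is affine. The traces converge weakly, and affine maps form a finite-dimensional space. Hence the trace of $w$ is affine, and the trace of $w_k-w$ is an affine map $b_k(y')$ whose coefficients tend to $0$. In the interior case put $b_k=0$.

Finally, subtract constant matrices in the equation for $u_k$, and then change variables. This gives
$$\int_W\big(a_k(X_k)-f_k\big)\cdot(\nabla\zeta\,J_k)=0\qquad\text{for all }\zeta\in W^{1,p}_0(W),\tag{15}$$
where $f_k=(F_k\circ T_k-\langle F_k\rangle_{U_1^k})/\lambda_k\to0$ in $L^q$, by (10).

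### Step 2. Integrability of the limit

*Suppose $\lambda>0$.* Then $g_k(t)\approx t^{p-1}$ for $t\ge1$. Hence $w\in W^{1,p}$, $X_k\rightharpoonup X$ in $L^p$, and $a_k(X_k)$ is bounded in $L^{p'}$. By dominated convergence, $a_k(X)\to a(X)$ in $L^{p'}$.

*Suppose $\lambda=0$.* On the set $\{\lambda_k|X_k|\le1\}$ we have $\Phi_k(|X_k|)\approx|X_k|^2$ for large $k$. The measure of its complement tends to $0$. So the restrictions of $X_k$ to these sets are bounded in $L^2$ and still converge weakly to $X$. Thus $w\in W^{1,2}$.

The difference $a_k(X_k)-a(X_k)$ tends to $0$ in measure and is bounded in $L^s$. As $a$ is linear, it follows that $a_k(X_k)\rightharpoonup a(X)$ in $L^s$. Passing to the limit in (15),
$$\int_W a(\nabla w\,J)\cdot(\nabla\zeta\,J)=0\qquad\text{for all }\zeta\in C_c^\infty(W).\tag{16}$$
This system has constant coefficients, and $a(\xi)\cdot\xi\ge\min\{1,p-1\}|\xi|^2$. By (T3), after halving $\rho$, the map $w$ is smooth on $\overline W$. In particular, $a_k(X)\to a(X)$ uniformly.

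*Consequences in both cases.* Put $z_k=w_k-w-b_k\in W^{1,p}(W)$ and
$$Z_k:=\nabla z_k\,J_k-(X_k-X)=(\nabla w_k\,J_k-X_k)+\nabla w\,(J-J_k)-\nabla b_k\,J_k.$$
By (13) and dominated convergence, $Z_k\to0$ in $L^p$ if $\lambda>0$, and in $L^q$ if $\lambda=0$. The bounds just obtained, together with (12) and (14), therefore give, for every bounded function $\eta$,
$$\int_W\Phi_k(|\nabla z_k|)\le C,\qquad\int_W|a_k(X_k)||Z_k|\to0,\qquad\int_W\eta\,a_k(X)\cdot(X_k-X)\to0.\tag{17}$$

### Step 3. Strong convergence

Take $\eta\in C_c^\infty(B_\rho)$ with $\eta\ge0$ and $\eta=1$ on $B_{\rho/2}$. Let $W'=W\cap\operatorname{supp}\eta$. We claim that
$$\int_{W'}g_k(|X_k|)\,|z_k|\to0.\tag{18}$$

For small $\tau>0$, every $e\in B_\tau^+$, and almost every $y\in W'$, the segment from $y$ to $y+e$ lies in $W$ and
$$|z_k(y)|\le|z_k(y+e)|+\tau\int_0^1|\nabla z_k(y+te)|\,dt.$$
Multiply by $g_k(|X_k(y)|)$, average over $e$, and integrate over $y$. The second inequality in (12) gives
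$$\int_{W'}g_k(|X_k|)|z_k|\le C\tau^{-n}\|z_k\|_{L^1(W)}\int_Wg_k(|X_k|)+\tau\int_W\big(\Phi_k(|X_k|)+\Phi_k(|\nabla z_k|)\big).$$
Both integrals on the right are bounded, and $z_k\to0$ in $L^1$. Letting $k\to\infty$ and then $\tau\to0$ proves (18).

By the choice of $b_k$, we have $\eta z_k\in W_0^{1,p}(W)$. Testing (15) with this map gives
$$\Big|\int_W\eta\,a_k(X_k)\cdot(X_k-X)\Big|\le C\int_{W'}|a_k(X_k)|\big(|Z_k|+|z_k|\big)+C\|f_k\|_{L^q}\|z_k\|_{W^{1,s}}.$$
The right side tends to $0$ by (17) and (18). Subtracting the last limit in (17), we get
$$\int_W\eta\,\big(a_k(X_k)-a_k(X)\big)\cdot(X_k-X)\to0.$$
Halve $\rho$ and put $P_k=Q_k+\lambda_kX$. By (T1), we have proved
$$\int_W\big|V\big((\nabla u_k)\circ T_k\big)-V(P_k)\big|^2=o(\lambda_k^2).\tag{19}$$

### Step 4. Regularity of the limit

Fix $\alpha\in(\beta,\alpha_*)$. We claim that $X$ is continuous on $\overline W$ near $0$, and that
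$$|a(X(y))-a(X(0))|=O(|y|^\alpha)\qquad\text{as }y\to0.\tag{20}$$
If $\lambda=0$, this holds because $w$ is smooth.

Let $\lambda>0$. Since $V$ is a homeomorphism, (19) gives $X_k\to X$ almost everywhere along a subsequence. Hence $a_k(X_k)\rightharpoonup a(X)$ in $L^s$, and (16) holds in this case too. It says that
$$h(x)=Qx+\lambda w(Jx),\qquad\text{with }\ \nabla h(x)=Q+\lambda X(Jx),$$
is $p$-harmonic in $MW$.

In the boundary case, $Q_kM_ky+\lambda_kw_k(y)$ is constant on $\Gamma$. So $h$ is constant on the flat set $M\Gamma$, and we subtract this constant. Let $S$ be the orthogonal reflection in the hyperplane containing $M\Gamma$. On a small ball $B$ centred at $0$, extend $h$ by the rule $h\circ S=-h$. Since $A(-\xi S)=-A(\xi)S$, every $\zeta\in C_c^\infty(B)$ satisfies
$$\int_BA(\nabla h)\cdot\nabla\zeta=\int_{B\cap MW}A(\nabla h)\cdot\nabla(\zeta-\zeta\circ S)=0.$$
The last equality holds because $\zeta-\zeta\circ S$ vanishes on the hyperplane.

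So in both the interior and the boundary case, $h$ is $p$-harmonic near $0$. By the definition of $\alpha_*$, the field $A(\nabla h)$ is $C^{0,\alpha}$ there. Since $A(\nabla h(My))=A(Q)+\lambda a(X(y))$ and $A$ is a homeomorphism, the claim follows.

### Step 5. The contradiction

Put
$$Q'_k=Q_k+\lambda_kX(0),\qquad\lambda'_k=\gamma\theta^\beta\lambda_k,\qquad W_\theta=W\cap B_{(L+2)\theta}.$$
By (20) and the locally uniform convergence $a_k\to a$, there is $H>0$, independent of $\theta$, with the following property. For each small $\theta$ and all $k\ge k(\theta)$,
$$|A(P_k)-A(Q'_k)|=\lambda_k|a_k(X)-a_k(X(0))|\le H\theta^\alpha\lambda_k=\frac H\gamma\,\theta^{\alpha-\beta}\lambda'_k\qquad\text{on }W_\theta.$$
Recall that $\alpha>\beta$, and that $G_Q(\kappa t)\le\kappa G_Q(t)$ for $\kappa\le1$. By (T1), we can therefore fix $\theta\le\min\{\frac12,\frac\rho{L+2}\}$ so small that, for large $k$,
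$$|V(P_k)-V(Q'_k)|^2\le\tfrac14G_{Q'_k}(\lambda'_k)\qquad\text{on }W_\theta.$$

For large $k$ we have $T_k^{-1}(U^k_\theta)\subset W_\theta$. Combining the last bound with (19) and (6),
$$\big\langle|V(\nabla u_k)-V(Q'_k)|^2\big\rangle_{U^k_\theta}\le\tfrac12G_{Q'_k}(\lambda'_k)+o(\lambda_k^2).$$

The numbers $|A(Q'_k)|+\lambda'_k$ converge to a finite positive limit. Indeed, the limit equals $1$ if $\lambda=0$, and is at least $\gamma\theta^\beta\lambda$ if $\lambda>0$. Hence $G_{Q'_k}(\lambda'_k)\ge c\lambda_k^2$, and so $(Q'_k,\lambda'_k)$ fits $u_k$ on $U^k_\theta$ for large $k$.

Finally, for large $k$ we have $\theta\ge1/k$ and
$$|A(Q'_k)-A(Q_k)|=\lambda_k|a_k(X(0))|\le k\lambda_k.$$
Thus the conclusion of the lemma holds for the $k$-th data with $\varepsilon=1/k$, a contradiction. ∎
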